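\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{\,\,(\mathrm{mod}\,\,#1)}
\def\bfF{{\mathbf F}} \def\bfi{{\mathbf i}} \def\bfm{{\mathbf m}}
\def\bfv{{\mathbf v}} \def\bfw{{\mathbf w}} \def\bfx{{\mathbf x}}
\def\bfy{{\mathbf y}} \def\bfz{{\mathbf z}}
\def\vbfw{\overline{\bfw}} \def\vbfy{\overline{\bfy}} \def\vbfz{\overline{\bfz}}
\def\bfalp{{\boldsymbol \alpha}} \def\bfxi{{\boldsymbol \xi}}
\def\bfeta{{\boldsymbol \eta}} \def\bfzet{{\boldsymbol \zeta}}
\def\vbfzet{\overline{\bfzet}}
\def\dbF{{\mathbb F}} \def\dbR{{\mathbb R}} \def\dbZ{{\mathbb Z}}
\def\grf{{\mathfrak f}} \def\grF{{\mathfrak F}} \def\calA{{\mathscr A}}
\def\del{\delta} \def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
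\title[Multidimensional Weyl sums]{A short proof of the mean value estimate\\
for multidimensional Weyl sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the mean value theorem of Parsell,
Prendiville and Wooley for arbitrary translation-dilation invariant systems.
It uses one fixed prime and one recursive inequality. The same argument
roughly halves the number of variables required when the rank of the system
is large compared with its degree.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
Mean values of exponential sums in several variables are the main input to the
circle method for Diophantine systems invariant under translation and dilation.
The extension of Vinogradov's method to this setting by Arkhipov, Chubarikov and
Karatsuba \cite{ACK2004}, and by Parsell \cite{Par2005}, needs more variables
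than expected by a logarithmic factor. Parsell, Prendiville and Wooley
\cite{PPW2013} removed that factor by means of Wooley's efficient congruencing
\cite{Woo2012}, and did so for every translation-dilation invariant system.
Their proof occupies six sections, and much of it is spent controlling singular
solutions. The purpose of this paper is to give a much simpler one.

We state the results first for a model system, leaving the general case to
\S\ref{sec:2}. Let $J_{s,k,d}(X)$ count the solutions of
\begin{equation}\label{1.1}
\bfx_1^\bfi+\ldots+\bfx_s^\bfi=\bfy_1^\bfi+\ldots+\bfy_s^\bfi
\quad (1\le i_1+\ldots+i_d\le k)
\end{equation}
with $\bfx_j,\bfy_j\in\dbZ^d\cap[1,X]^d$, where
$\bfx^\bfi=x_1^{i_1}\cdots x_d^{i_d}$. There are $r=\binom{k+d}{d}-1$
equations, and their degrees sum to $K=\frac{d}{d+1}(r+1)k$.

\begin{theorem}\label{theorem1.1}
If $k\ge 2$ and $s\ge r(k+1)$, then $J_{s,k,d}(X)\ll X^{2sd-K+\eps}$ for every
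$\eps>0$.
\end{theorem}

This is \cite[Theorem 1.1]{PPW2013}. It is a special case of the main theorem
of that paper, which we restate as Theorem \ref{theorem2.1} and prove in full.

For particular systems the optimal range of $s$ is now known. When $d=1$ this is
due to Bourgain, Demeter and Guth \cite{BDG2016} and Wooley \cite{Woo2019}, and
Guo, Li, Yung and Zorin-Kranich \cite{GLYZ2021} have given a short proof. Guo
and Zhang \cite{GZ2019} settled the system (\ref{1.1}), and Guo and
Zorin-Kranich \cite{GZK2020} a wider family of monomial systems. Recent work of
Wooley \cite{Woo2026} treats certain systems with $d=2$. These results do not
contain Theorem \ref{theorem2.1}. Indeed, the general case is listed as open for
decoupling in \cite[\S1]{GZK2020}, with an example of five monomials for which
the method of that paper fails. We know of no proof of Theorem \ref{theorem2.1}
other than the original.

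Our argument also gives a wider range of $s$ than that of \cite{PPW2013}.

\begin{theorem}\label{theorem1.2}
When $k\ge 2$, the conclusion of Theorem \ref{theorem1.1} holds for
$s\ge\lceil (r+k)/2\rceil(k+1)$. When $d\ge 3$ and $k$ is large in terms of $d$,
it holds for $s\ge\lceil (K+2)/(2k)\rceil(k+1)$.
\end{theorem}

The second threshold is asymptotic to $\frac{d}{2d+2}r(k+1)$ as $k\to\infty$,
and so is asymptotically best possible by \cite[Theorem 3.2]{PPW2013}. For the
system (\ref{1.1}) both assertions follow from \cite{GZ2019}. The first holds
for all translation-dilation invariant systems (Theorem \ref{theorem7.2}), and
in that generality it appears to be new.

We now describe the proof and its debts. The engine is still efficient
congruencing. The passage from moduli $(p^b,p^c)$ to $(p^c,p^{kc})$, and the use
of H\"older's inequality that accompanies it, come from \cite{Woo2012} and
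\cite[\S8]{PPW2013}. Normalised sums and a fixed prime are used in
\cite{Woo2019}. The simplification lies in three places.

First, we separate off singular configurations by a pointwise inequality, which
is a version modulo $p$ of the broad--narrow argument of Bourgain and Guth
\cite{BG2011} (compare \cite{GZ2019,GZK2020}). It applies to any non-zero minor
of the Jacobian matrix. This replaces the construction of a special determinant,
the count of singular tuples and the selection of a prime in
\cite[\S\S4 and 5]{PPW2013}. Second, the non-singular variables then lie in
fixed classes, so the congruences can be counted from Hensel's lemma and the
index of a lattice, without the B\'ezout-type theorem of \cite[\S6]{PPW2013}.
Third, we take a weighted maximum over the smaller modulus, and at the maximum
the singular term is absorbed. The conditioning iteration of
\cite[\S7]{PPW2013} then disappears, and the six sequences of parameters in
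\cite[\S9]{PPW2013} give way to the single inequality (\ref{6.3}). We iterate
this by measuring growth per unit of scale, in the spirit of
\cite{GZK2020,GLYZ2021}. Earlier streamlined treatments for $d=1$ in low degree
are due to Heath-Brown \cite{HB2022} and Li \cite{Li2021}, and the latter
obtains for the parabola a loss of the same shape as that in Theorem
\ref{theorem2.2}.

The general theorem is stated in \S\ref{sec:2}, and notation is fixed in
\S\ref{sec:3}. Conditioning is carried out in \S\ref{sec:4}, congruencing in
\S\ref{sec:5}, and the iteration in \S\ref{sec:6} completes the proof. The
refinements in \S\ref{sec:7} are not needed for it.

\section{Translation-dilation invariant systems}\label{sec:2}
Let $\bfF=(F_1,\ldots,F_r)^T$, where $F_j\in\dbZ[z_1,\ldots,z_d]$ is homogeneous
of degree $k_j\ge 1$. As in \cite[\S2]{PPW2013}, the system $\bfF$ is
\emph{translation-dilation invariant} if
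\begin{equation}\label{2.1}
\bfF(\bfz+\bfxi)=\bfF(\bfxi)+C(\bfxi)\bfF(\bfz)\quad (\bfxi\in\dbZ^d),
\end{equation}
where $C(\bfxi)$ is a lower unitriangular matrix with entries in $\dbZ[\bfxi]$.
It is \emph{reduced} if the $F_j$ are linearly independent. Its
\emph{dimension} is $d$, its \emph{rank} is $r$, its \emph{degree} is
$k=\max k_j$, and its \emph{weight} is $K=k_1+\ldots+k_r$. We write
$J_s(X;\bfF)$ for the number of solutions of
$$\bfF(\bfx_1)+\ldots+\bfF(\bfx_s)=\bfF(\bfy_1)+\ldots+\bfF(\bfy_s)$$
with $\bfx_j,\bfy_j\in\dbZ^d\cap[1,X]^d$. This number is unchanged when the
forms are reordered or replaced by independent linear combinations. Throughout,
$X$ is large, and implicit constants may depend on $\bfF$, $s$, $\eps$ and the
integer $u$ introduced below.

\begin{theorem}[{\cite[Theorem 2.1]{PPW2013}}]\label{theorem2.1}
Let $\bfF$ be reduced and translation-dilation invariant, of dimension $d$, rank
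$r$, degree $k$ and weight $K$. If $s\ge r(k+1)$, then
$J_s(X;\bfF)\ll X^{2sd-K+\eps}$ for every $\eps>0$.
\end{theorem}

Theorem \ref{theorem1.1} is the case in which $\bfF$ lists the monomials in
(\ref{1.1}) in order of increasing degree.

The proof uses only two properties of the number $r$ in the condition on $s$,
and it costs nothing to isolate them. Call a natural number $u$
\emph{admissible} when
\begin{enumerate}
\item[(i)] there are points $\bfz_1,\ldots,\bfz_u\in\dbR^d$ for which the vectors
$\partial_l\bfF(\bfz_i)$ $(1\le l\le d,\ 1\le i\le u)$ span $\dbR^r$, and
\item[(ii)] $2uk\ge K+2$.
\end{enumerate}

\begin{theorem}\label{theorem2.2}
Let $\bfF$ be as in Theorem \ref{theorem2.1}, with $k\ge 2$, and let $u$ be
admissible. There is a constant $\kappa=\kappa(\bfF,u)$ such that, whenever
$s\ge u(k+1)$, one has
$$J_s(X;\bfF)\ll X^{2sd-K+\kappa/\log\log X}.$$
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{theorem2.1}]
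If $k=1$, then the $F_j$ are independent linear forms and $K=r$. Once the other
variables are fixed there are $O(X^{d-r})$ choices for $\bfx_1$, and the theorem
follows. If $k\ge 2$, it suffices to show that $u=r$ is admissible. The vectors
$\partial_l\bfF(\bfz)$, with $1\le l\le d$ and $\bfz\in\dbR^d$, span $\dbR^r$.
For otherwise a non-trivial linear combination of the $F_j$ would be constant,
and hence zero. A basis chosen among these vectors involves at most $r$ points,
which gives (i). Also $2rk\ge K+rk\ge K+2$, which gives (ii).
\end{proof}

\section{Preliminaries}\label{sec:3}
Until the end of \S\ref{sec:6} we fix $\bfF$ and $u$ as in Theorem
\ref{theorem2.2}, and put $t=u(k+1)$. Write $\vbfz=(\bfz_1,\ldots,\bfz_u)$ and
$$\Phi(\vbfz)=\bfF(\bfz_1)+\ldots+\bfF(\bfz_u).$$
By (i), the Jacobian matrix $\Phi'(\vbfz)$ has an $r\times r$ minor
$\Delta(\vbfz)$ that is not the zero polynomial. Its degree is at most $K-r<K$.
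By (ii) we have $2uk-1>K$, so we may fix a prime $p$, depending only on $\bfF$
and $u$, such that $\Delta$ is a non-zero polynomial modulo $p$ and
\begin{equation}\label{3.1}
(2K/p)^{2uk-1}\le \tfrac12p^{-K}.
\end{equation}
In particular $p>2K$. For integers $n\ge 0$, put
$$P(n)=p^{-2tdn}J_t(p^n;\bfF).$$
Thus $0<P(n)\le 1$ and $P(0)=1$. We aim to show that $P(n)$ is not much larger
than $p^{-Kn}$.

Fix $n$ for the present. When $0\le b\le n$ and $\bfxi\in\dbZ^d$, define
$$\grf_b(\bfxi)=\grf_b(\bfalp;\bfxi)=p^{-(n-b)d}
\sum_{\substack{1\le\bfx\le p^n\\ \bfx\equiv\bfxi\mmod{p^b}}}
e(\bfalp\cdot\bfF(\bfx)),$$
where $e(z)=e^{2\pi iz}$ and inequalities between vectors are read
coordinatewise. With this normalisation $|\grf_b(\bfxi)|\le 1$, and for
$b\le c\le n$ the sum $\grf_b(\bfxi)$ is the average of $\grf_c(\bfeta)$ over
the classes $\bfeta$ modulo $p^c$ with $\bfeta\equiv\bfxi\mmod{p^b}$. Writing
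$\oint$ for integration over $\bfalp\in[0,1)^r$, we put
$$I(b,c)=\max_{\bfxi,\bfeta}\oint|\grf_b(\bfxi)|^{2uk}|\grf_c(\bfeta)|^{2u}
\d\bfalp\quad (0\le b\le c\le n).$$

Invariance enters only through the following consequence of (\ref{2.1}) and
homogeneity:
\begin{equation}\label{3.2}
\bfF(\bfxi+p^b\bfy)=\bfF(\bfxi)+T_{b,\bfxi}\bfF(\bfy),\quad
T_{b,\bfxi}=C(\bfxi)\,\mathrm{diag}(p^{k_1b},\ldots,p^{k_rb}).
\end{equation}
Since $C(\bfxi)\in\mathrm{SL}_r(\dbZ)$, the integral matrix $T_{b,\bfxi}$ has
determinant $p^{Kb}$, and the lattice $T_{b,\bfxi}\dbZ^r$ contains
$p^{kb}\dbZ^r$.

\begin{lemma}\label{lemma3.1}
When $0\le c\le n$ and $\bfxi\in\dbZ^d$, one has
$$\oint|\grf_c(\bfxi)|^{2t}\d\bfalp=P(n-c),\quad I(c,c)\le P(n-c)
\quad\text{and}\quad I(0,c)\ge P(n).$$
\end{lemma}

\begin{proof}
We may suppose that $-p^c<\bfxi\le 0$. Then $\grf_c(\bfxi)$ is a sum over
$\bfx=\bfxi+p^c\bfy$ with $1\le\bfy\le p^{n-c}$. The first assertion follows
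from orthogonality and (\ref{3.2}), because $T_{c,\bfxi}$ is non-singular. The
second then follows from H\"older's inequality. For the third, convexity shows
that $|\grf_0({\bf 0})|^{2u}$ is at most the average of $|\grf_c(\bfeta)|^{2u}$
over $\bfeta$ modulo $p^c$. Multiply by $|\grf_0({\bf 0})|^{2uk}$ and integrate.
\end{proof}

\section{The conditioning step}\label{sec:4}
Let $\Xi$ be the set of integral tuples $\vbfzet=(\bfzet_1,\ldots,\bfzet_u)$
with $1\le\bfzet_i\le p$ and $p\nmid\Delta(\vbfzet)$. For $\vbfzet\in\Xi$ and
$0\le b<n$, put
$$\grF_b(\bfxi;\vbfzet)=\prod_{i=1}^u\grf_{b+1}(\bfxi+p^b\bfzet_i).$$

We recall that a non-zero polynomial of degree $D$ in $d$ variables over
$\dbF_p$ has at most $Dp^{d-1}$ zeros. Indeed, if it has degree $D'$ in the last
variable, then by induction on $d$ there are at most $(D-D')p^{d-1}$ points at
which its leading coefficient vanishes, and there are at most $D'p^{d-1}$ other
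zeros.

\begin{lemma}\label{lemma4.1}
When $0\le b<n$, one has for every $\bfalp$ and $\bfxi$ the bound
$$|\grf_b(\bfxi)|^{2uk}\le\tfrac12p^{-K-d}\sum_{1\le\bfzet\le p}
|\grf_{b+1}(\bfxi+p^b\bfzet)|^{2uk}
+2^{2uk}\sum_{\vbfzet\in\Xi}|\grF_b(\bfxi;\vbfzet)|^{2k}.$$
\end{lemma}

\begin{proof}
Put $a(\bfzet)=|\grf_{b+1}(\bfxi+p^b\bfzet)|$ for $1\le\bfzet\le p$. Let $\calA$
consist of the $Kp^{d-1}$ points at which $a$ is largest, with ties broken
arbitrarily. No non-zero polynomial over $\dbF_p$ of degree less than $K$
vanishes throughout $\calA$. We can therefore substitute points
$\bfzet_1,\ldots,\bfzet_u\in\calA$ into $\Delta$ one at a time, so that it
remains a non-zero polynomial modulo $p$ in the other variables: at each step,
choose $\bfzet_i$ so that one of the non-zero coefficients with respect to
$\bfz_{i+1},\ldots,\bfz_u$ does not vanish. This produces a tuple
$\vbfzet\in\Xi$ with all its entries in $\calA$.

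Every value of $a$ outside $\calA$ is at most
$(a(\bfzet_1)\cdots a(\bfzet_u))^{1/u}$, and so
$$|\grf_b(\bfxi)|\le p^{-d}\sum_{\bfzet\in\calA}a(\bfzet)
+|\grF_b(\bfxi;\vbfzet)|^{1/u}.$$
Since $\calA$ has density $K/p$, H\"older's inequality gives
$$|\grf_b(\bfxi)|^{2uk}\le 2^{2uk-1}\Bigl((K/p)^{2uk-1}p^{-d}
\sum_{\bfzet\in\calA}a(\bfzet)^{2uk}+|\grF_b(\bfxi;\vbfzet)|^{2k}\Bigr).$$
The lemma now follows from (\ref{3.1}).
\end{proof}

\section{The congruencing step}\label{sec:5}
We begin with a form of Hensel's lemma.

\begin{lemma}\label{lemma5.1}
Let $\vbfzet\in\Xi$, $\bfm\in\dbZ^r$ and $h\ge 1$. Among the classes $\vbfy$
modulo $p^h$ with $\vbfy\equiv\vbfzet\mmod{p}$, the proportion that satisfy
$\Phi(\vbfy)\equiv\bfm\mmod{p^h}$ is at most $p^{r-rh}$.
\end{lemma}

\begin{proof}
This is trivial when $h=1$. For $h\ge 1$ and $\vbfy\equiv\vbfzet\mmod{p}$, we
have
$$\Phi(\vbfy+p^h\vbfw)\equiv\Phi(\vbfy)+p^h\Phi'(\vbfzet)\vbfw\mmod{p^{h+1}}.$$
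The matrix $\Phi'(\vbfzet)$ has rank $r$ modulo $p$. Hence a proportion $p^{-r}$
of the lifts of each solution modulo $p^h$ are solutions modulo $p^{h+1}$, and
the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lemma5.2}
Suppose that $0\le b<c\le n/k$ and $\vbfzet\in\Xi$. Then for all $\bfxi$ and
$\bfeta$, one has
$$\oint|\grF_b(\bfxi;\vbfzet)|^2|\grf_c(\bfeta)|^{2uk}\d\bfalp
\le p^{r+K(b-c)}I(c,kc).$$
\end{lemma}

\begin{proof}
Put $q=p^{kc}$. Split each factor of $\grF_b(\bfxi;\vbfzet)$ into classes modulo
$q$. The integral in question is then the average of
\begin{equation}\label{5.1}
\oint\prod_{i=1}^u\Bigl(\grf_{kc}(\bfxi+p^b\bfy_i)\,
\overline{\grf_{kc}(\bfxi+p^b\bfz_i)}\Bigr)|\grf_c(\bfeta)|^{2uk}\d\bfalp
\end{equation}
over the classes $\vbfy,\vbfz$ modulo $q$ with
$\vbfy\equiv\vbfz\equiv\vbfzet\mmod{p}$. By H\"older's inequality, (\ref{5.1})
has absolute value at most $I(c,kc)$. It remains to show that it is non-zero for
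a proportion at most $p^{r+K(b-c)}$ of the pairs $\vbfy,\vbfz$.

By (\ref{3.2}), the frequencies of the trigonometric polynomial
$|\grf_c(\bfeta)|^{2uk}$ lie in the lattice $\Lambda=T_{c,\bfeta}\dbZ^r$, which
contains $q\dbZ^r$. Again by (\ref{3.2}), every frequency of the product over
$i$ is congruent modulo $q$ to $T_{b,\bfxi}(\Phi(\vbfy)-\Phi(\vbfz))$. So
(\ref{5.1}) vanishes unless $\Phi(\vbfy)-\Phi(\vbfz)$ lies in the lattice
$$\Gamma=\{\bfv\in\dbZ^r:T_{b,\bfxi}\bfv\in\Lambda\}\supseteq q\dbZ^r.$$
Comparing determinants in the inclusion $T_{b,\bfxi}\Gamma\subseteq\Lambda$
gives $p^{Kb}[\dbZ^r:\Gamma]\ge p^{Kc}$. Thus $\Gamma$ is a union of at most
$q^rp^{K(b-c)}$ classes modulo $q$. For each fixed $\vbfz$, Lemma
\ref{lemma5.1} shows that $\Phi(\vbfy)-\Phi(\vbfz)$ lies in any one of them for
a proportion at most $p^rq^{-r}$ of the $\vbfy$. This gives the required bound.
\end{proof}

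Lemmata \ref{lemma4.1} and \ref{lemma5.2} combine to give our recursive
inequality.

\begin{lemma}\label{lemma5.3}
Put $A=2^{2uk}p^{ud+r}$. When $0\le b<c\le n/k$, one has
$$I(b,c)\le\tfrac12p^{-K}I(b+1,c)
+A\,P(n-b-1)^{1-1/k}\bigl(p^{K(b-c)}I(c,kc)\bigr)^{1/k}.$$
\end{lemma}

\begin{proof}
Multiply the inequality of Lemma \ref{lemma4.1} by $|\grf_c(\bfeta)|^{2u}$ and
integrate. The first sum contributes at most $\frac12p^{-K}I(b+1,c)$. The second
has at most $p^{ud}$ terms. For each of them, with
$\grF=\grF_b(\bfxi;\vbfzet)$, H\"older's inequality gives
$$\oint|\grF|^{2k}|\grf_c(\bfeta)|^{2u}\d\bfalp\le
\Bigl(\oint|\grF|^{2k+2}\d\bfalp\Bigr)^{1-1/k}
\Bigl(\oint|\grF|^2|\grf_c(\bfeta)|^{2uk}\d\bfalp\Bigr)^{1/k}.$$
Since $u(2k+2)=2t$, H\"older's inequality and Lemma \ref{lemma3.1} bound the
first integral on the right by $P(n-b-1)$. Lemma \ref{lemma5.2} bounds the
second.
\end{proof}

\section{The iteration}\label{sec:6}
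We show that $p^{(K-2\del)n}P(n)$ can reach a record value only when $n$ is
bounded in terms of $\del$.

\begin{lemma}\label{lemma6.1}
There is a positive constant $\kappa_0=\kappa_0(\bfF,u)$ with the following
property. If $0<\del\le 1$, and $n$ is a natural number for which
\begin{equation}\label{6.1}
P(n-b)\le p^{(K-2\del)b}P(n)\quad (0\le b\le n),
\end{equation}
then $\log n\le\kappa_0/\del$.
\end{lemma}

\begin{proof}
For $1\le c\le n$, put
$$M(c)=P(n)^{-1}\max_{0\le b\le c}p^{-(K-\del)b}I(b,c).$$
We have $I(0,c)\ge P(n)$ by Lemma \ref{lemma3.1}. Also $I(b,c)\le 1$, and the
case $b=n$ of (\ref{6.1}) gives $P(n)\ge p^{-Kn}$. Hence
\begin{equation}\label{6.2}
1\le M(c)\le p^{Kn}.
\end{equation}

Suppose that $1\le c\le n/k$, and let $b$ attain the maximum defining $M(c)$. If
$b=c$, then Lemma \ref{lemma3.1} and (\ref{6.1}) give $M(c)\le p^{-\del c}<1$,
contrary to (\ref{6.2}). So $b<c$, and Lemma \ref{lemma5.3} applies. From
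(\ref{6.1}) and the definition of $M$, we have
\begin{align*}
p^{-K}I(b+1,c)&\le p^{(K-\del)b}M(c)P(n),\\
P(n-b-1)&\le p^Kp^{(K-2\del)b}P(n),\\
p^{K(b-c)}I(c,kc)&\le p^{Kb-\del c}M(kc)P(n).
\end{align*}
Substituting these bounds into Lemma \ref{lemma5.3} and dividing by
$p^{(K-\del)b}P(n)$, we obtain
$$M(c)\le\tfrac12M(c)+Ap^Kp^{\omega b}\bigl(p^{-\del c}M(kc)\bigr)^{1/k},$$
where
$$\omega=(K-2\del)(1-1/k)+K/k-(K-\del)=-\del(1-2/k)\le 0.$$
Put $B=2Ap^K$. On absorbing the first term and taking $c$th roots, we find that
\begin{equation}\label{6.3}
M(c)^{1/c}\le B^{1/c}p^{-\del/k}M(kc)^{1/(kc)}\quad (1\le c\le n/k).
\end{equation}

Define the integer $m$ by $k^m\le n<k^{m+1}$, and apply (\ref{6.3}) with
$c=1,k,\ldots,k^{m-1}$. The reciprocals of these numbers sum to at most $2$, so
(\ref{6.2}) gives
$$1\le M(1)\le B^2p^{-\del m/k}M(k^m)^{1/k^m}\le B^2p^{Kk-\del m/k}.$$
Thus $\del m$ is bounded in terms of $\bfF$ and $u$. Since
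$\log n<(m+1)\log k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2.2}]
Put $\del=2\kappa_0/\log\log X$, which is at most $1$ when $X$ is large. Define
the integer $N$ by $p^{N-1}<X\le p^N$, and choose $n$ with $0\le n\le N$ to
maximise $p^{(K-2\del)n}P(n)$. Then (\ref{6.1}) holds, so either $n=0$ or Lemma
\ref{lemma6.1} applies. In both cases $n\le\sqrt{\log X}$, and hence
$$p^{(K-2\del)N}P(N)\le p^{(K-2\del)n}P(n)\le p^{K\sqrt{\log X}}\ll X^\del.$$
It follows that
$$J_t(X;\bfF)\le p^{2tdN}P(N)\ll X^{2td-K+3\del}.$$
For $s\ge t$, orthogonality and the trivial bound for the exponential sum give
$J_s(X;\bfF)\le X^{2(s-t)d}J_t(X;\bfF)$. This proves the theorem with
$\kappa=6\kappa_0$.
\end{proof}

The proofs of Theorems \ref{theorem2.1} and \ref{theorem1.1} are now complete.

\section{Estimates with fewer variables}\label{sec:7}
Each point in condition (i) supplies $d$ vectors, and in \S\ref{sec:2} we used
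only one of them. Using more leads to smaller admissible values of $u$. Write
$r_j=\binom{k+j}{j}-1$.

\begin{lemma}\label{lemma7.1}
Let $j$ be a natural number. Then condition {\rm (i)} holds for every integer
$u\ge(r+jr_j)/(j+1)$.
\end{lemma}

\begin{proof}
Let $W_0$ be the real span of $F_1,\ldots,F_r$. For a subspace $W$ of $W_0$, let
$\rho(W)$ be the largest dimension of $\{\nabla G(\bfz):G\in W\}$ as $\bfz$
ranges over $\dbR^d$. We claim that $\dim W\le r_\rho$, where $\rho=\rho(W)$.
This is clear when $\rho=0$. Otherwise, choose $G_1,\ldots,G_\rho\in W$ with
independent gradients at some point $\bfz$, and let $L$ be the affine subspace
through $\bfz$ spanned by these gradients. By the constant rank theorem, every
$G\in W$ is a function of $G_1,\ldots,G_\rho$ near $\bfz$, and the latter are
local coordinates on $L$ at $\bfz$. So if $G$ is constant on $L$, then it is
constant near $\bfz$, and hence zero. Thus $W$ embeds in the space of
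polynomials on $L$ of degree at most $k$, modulo constants. This space has
dimension $r_\rho$, which proves the claim.

Now choose $\bfz_1,\bfz_2,\ldots$ in turn, so that the space
$$W_i=\{G\in W_{i-1}:\nabla G(\bfz_i)={\bf 0}\}$$
has codimension $\rho(W_{i-1})$ in $W_{i-1}$. By the claim, the dimension drops
by at least $j+1$ while it exceeds $r_j$, and by at least $1$ while it is
positive. It therefore reaches $0$ within $r_j+\lceil(r-r_j)/(j+1)\rceil$ steps
if $r\ge r_j$, and within $r$ steps otherwise. In either case $W_u=\{0\}$, which
says that no non-zero vector is orthogonal to all the $\partial_l\bfF(\bfz_i)$
with $i\le u$.
\end{proof}

\begin{theorem}\label{theorem7.2}
When $k\ge 2$, the conclusion of Theorem \ref{theorem2.1} holds for
$s\ge\lceil(r+k)/2\rceil(k+1)$.
\end{theorem}

\begin{proof}
Put $u=\lceil(r+k)/2\rceil$. Since $r_1=k$, condition (i) follows from Lemma
\ref{lemma7.1} with $j=1$. Also $2uk\ge rk+k^2\ge K+2$. So $u$ is admissible,
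and Theorem \ref{theorem2.2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1.2}]
The first assertion is a case of Theorem \ref{theorem7.2}. For the second, put
$u=\lceil(K+2)/(2k)\rceil$, so that (ii) holds. When $d\ge 3$ we have
$u\ge\frac{d}{2d+2}r\ge\frac38r$ and $r\ge k^3/6$, while $2r_2=k(k+3)$. Hence
$u\ge(r+2r_2)/3$ for large $k$, and (i) follows from Lemma \ref{lemma7.1} with
$j=2$. Theorem \ref{theorem2.2} completes the proof.
\end{proof}

\end{document}
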